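\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\O{\Omega}
\def\S{\Sigma}
\def\p{\partial}
\def\n{\nabla}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\,{\rm d}}

\begin{document}

\title[Rigidity and optimal stability]{Rigidity without a sign condition and optimal stability for a partially overdetermined problem in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Serrin-type partially overdetermined problem in the half-space of $\R^{n+1}$ characterizes capillary spherical caps, with no assumption on the sign of the solution or on the smoothness of the domain. This strengthens a theorem of Jia, Lu, Xia and Zhang. We then extend their stability estimate to all contact angles and improve its rate to $(\ve\log(1/\ve))^{2/(n+1)}$. This rate is optimal in every dimension.
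\end{abstract}

\maketitle

\section{Introduction}

Serrin \cite{Ser} proved that balls are the only smooth bounded domains whose torsion function has constant normal derivative, and Weinberger \cite{Wei} found an integral proof. This is the analytic counterpart of Alexandrov's soap bubble theorem. For hypersurfaces that rest on a hyperplane at a constant angle, the soap bubble theorem is due to Wente \cite{Wen}. The corresponding Serrin-type problem was studied by Jia, Lu, Xia and Zhang \cite{JLXZ}, and it is the subject of this paper.

Let $N=n+1\ge2$ and write $x=(x',x_N)\in\R^n\times\R$. Let $\HH=\{x_N>0\}$, and let $E$ be the last coordinate vector. For a bounded domain (a connected open set) $\O\subset\HH$, put
\[
\S=\overline{\p\O\cap\HH},\qquad \Gamma=\S\cap\p\HH,\qquad T=\p\O\setminus\S\subset\p\HH .
\]
Given $c\in\R$, consider the mixed problem
\begin{equation}\label{mixed}
\begin{cases}
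\Delta f=1&\text{in }\O,\\
f=0&\text{on }\S,\\
-f_N=c&\text{on }T,
\end{cases}
\end{equation}
where $f_N=\p f/\p x_N$. A \emph{solution} is understood to belong to $C(\overline\O)\cap C^1(\O\cup T)\cap C^2(\O)$. We write the overdetermined condition in a form that makes sense on any domain, in the spirit of \cite{GL}:
\begin{equation}\label{over}
\lim_{\O\ni x\to x_0}|\n f(x)|=c_0\qquad\text{for every }x_0\in\S\setminus\Gamma .
\end{equation}
By \cite[Theorem 1.1]{JLXZ}, $\S$ is a spherical cap if it is smooth up to $\Gamma$, the normal derivative $f_\nu$ is constant on $\S$, $f\in W^{1,\infty}(\O)\cap W^{2,2}(\O)$, and $f\le0$. Our first result removes the sign condition and the regularity assumptions.

\begin{theorem}\label{thm-rigid}
Let $\O\subset\HH$ be a bounded domain with $T\ne\emptyset$ and $\mathcal H^n(\Gamma)=0$. Let $c\in\R$ and $c_0\ge0$. If \eqref{mixed} has a solution satisfying \eqref{over}, then $|c|<c_0$ and
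\begin{equation}\label{cap}
\O=B_{Nc_0}(z)\cap\HH,\qquad f(x)=\frac{|x-z|^2-N^2c_0^2}{2N}
\end{equation}
for some $z$ with $z_N=Nc$. The contact angle of the cap $\S$ is $\arccos(-c/c_0)$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] For $c>0$, which corresponds to obtuse angles, $f\le0$ does not follow from \eqref{mixed}. It fails, for instance, on piecewise smooth domains with $|\O|<c|T|$.
\item[(ii)] Boundedness cannot be dropped. If $c>c_0>0$, then $\frac12((x_N-c)^2-c_0^2)$ is a sign-changing solution of \eqref{mixed}--\eqref{over} in the slab $\{0<x_N<c+c_0\}$.
\item[(iii)] Analogues of \cite[Theorem 1.1]{JLXZ} are known in a half-ball \cite{JLXZ2} and in space forms \cite{Xie}. Li's recent analogue for the mean curvature equation \cite[Theorem 1.5]{Li} retains the sign condition. A one-phase Bernoulli problem with this type of boundary condition is studied in \cite{FTV}.
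\end{itemize}
\end{remark}

The proof in \cite{JLXZ} uses $-f$ as a weight in an integral identity, and so it needs the sign of $f$. We work instead with the graph of $f$. Let $f_-=\max\{-f,0\}$ and
\begin{equation}\label{defF}
F=\tfrac12|\n f+cE|^2+\tfrac12(c_0^2-c^2).
\end{equation}
We prove a Heintze--Karcher-type inequality and a Minkowski-type formula:
\[
\int_\O f_-\rd x\ \le\ \frac{N}{N+1}\int_\O F\rd x\ =\ \int_\O(-f)\rd x .
\]
Together they force $f\le0$ and give equality, from which rigidity follows. The inequality is obtained by touching the graph with paraboloids. This adapts the method of Montiel and Ros \cite{MR}, with the shift of centers used for capillary hypersurfaces by Jia, Wang, Xia and Zhang \cite{JWXZ}. It is also related to the ABP method \cite{Cab}.

\medskip

The second part of the paper concerns stability. Estimates based on integral identities are given in \cite{Fel,MP20} for Serrin's problem and in \cite{MP24,PPR,JLXZ} for mixed problems. We use the geometric conditions of \cite{JLXZ}, and allow obtuse angles.

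\begin{definition}\label{def-class}
Let $d,a,r_e>0$, $\eta\in(0,\pi/2]$ and $\theta\in(0,\pi)$. The class $\mathcal D=\mathcal D(d,\eta,a,\theta,r_e)$ consists of the domains $\O\subset\HH$ of diameter at most $d$ such that $T\neq\emptyset$, $\S$ is a smooth hypersurface with boundary $\Gamma$, and the following hold.
\begin{enumerate}
\item (\emph{Interior cone condition.}) For each $x\in\p\O$ there is a unit vector $\omega$ such that $y+\{v:\<v,\omega\>>|v|\cos\eta,\ |v|<a\}\subset\O$ for all $y\in B_a(x)\cap\overline\O$.
\item (\emph{Exterior $\theta$-spherical cap condition.}) Each $x\in\S$ lies on the boundary of a ball $B_{r_e}(O_x)$ disjoint from $\O$, with $\<O_x,E\>\ge r_e\cos\theta$.
\end{enumerate}
\end{definition}

For $\O\in\mathcal D$, problem \eqref{mixed} has a unique solution $f$. Define
\begin{equation}\label{data}
R=N\frac{|\O|-c|T|}{|\S|},\qquad z=\Big(\frac1{|\O|}\int_\O x'\rd x,\ Nc\Big),\qquad \ve=\int_\S\Big|f_\nu^2-\frac{R^2}{N^2}\Big|\rd A .
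\end{equation}
Let $\rho_e$ and $\rho_i$ be the largest and smallest distances from a given center to points of $\S$. For $c\le0$, $\theta\le\pi/2$ and $f\in W^{1,\infty}\cap W^{2,2}$, \cite[Theorem 1.2]{JLXZ} bounds $\rho_e-\rho_i$ by $C\ve^{1/(n+1)}$, with an additional logarithm if $n=1$. We double the exponent, up to a logarithm, and remove these restrictions. Set
\[
\Phi(\ve)=\big(\ve\log(e+1/\ve)\big)^{\frac2{n+1}},\qquad\Phi(0)=0 .
\]

\begin{theorem}\label{thm-stab}
Let $c\in\R$ and $\O\in\mathcal D$. There is $C=C(n,c,d,\eta,a,\theta,r_e)$ such that
\[
\max_{x\in\S}\big||x-z|-R\big|\le C\Phi(\ve),\qquad \int_\S\big||x-z|-R\big|\rd A\le C\ve .
\]
In particular, $\rho_e-\rho_i\le2C\Phi(\ve)$ for the center $z$.
\end{theorem}

Neither the power nor the logarithm can be improved, even under the hypotheses of \cite{JLXZ}.

\begin{theorem}\label{thm-sharp}
Let $n\ge1$, $c<0$ and $\theta\in(0,\pi)$. For suitable $d,\eta,a,r_e$ and $C$, the class $\mathcal D$ contains a sequence of domains with $f\in C^\infty(\overline\O)$ and $0<\ve\to0$, such that $\rho_e-\rho_i\ge\Phi(\ve)/C$ for every choice of center.
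\end{theorem}

The examples are caps with a small dent at the contact line. The constant in Theorem \ref{thm-stab} comes from a compactness argument and is not explicit. We do not treat the mean curvature estimates of \cite{JLXZ}.

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec2} contains a weak form of \eqref{over} and some facts on Lipschitz domains. Theorem \ref{thm-rigid} is proved in Section \ref{sec3}, and Theorems \ref{thm-stab} and \ref{thm-sharp} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We write $\n'$ and $\Delta'$ for derivatives in $x'$, $B^+_\rho(y)=B_\rho(y)\cap\HH$, and $\|\cdot\|_p$ for the norm of $L^p(\S)$.

Let $f$ solve \eqref{mixed}. Each point of $T$ is the center of a half-ball contained in $\O$. Even reflection of $f+cx_N$ shows that $f$ is smooth on $\O\cup T$. We extend $f$ by zero to a continuous function on $\overline\HH$, so that
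\begin{equation}\label{nonzero}
f(x)\ne0\quad\Longrightarrow\quad x\in\O\cup T .
\end{equation}
Testing \eqref{mixed} with $\operatorname{sgn}(f)(|f|-t)_+$ and letting $t\downarrow0$ gives $f\in W^{1,2}(\HH)$ and
\begin{equation}\label{energy}
\int_\O|\n f|^2\rd x=-\int_\O f\rd x+c\int_Tf\rd A .
\end{equation}

We shall use \eqref{over} only through the following two conditions:
\begin{itemize}
\item[(G)] $\limsup_{\O\ni x\to x_0}|\n f(x)|\le c_0$ for every $x_0\in\S\setminus\Gamma$;
\item[(S)] the tensor $S_{ij}=\chi_\O\big(f_if_j-(\frac12|\n f|^2+f+\frac12c_0^2)\delta_{ij}\big)$ is divergence free in $\HH$ in the sense of distributions.
\end{itemize}
Integration along segments shows that, under (G), $f$ is $(c_0+\mu)$-Lipschitz near each point of $\HH\setminus\O$, for every $\mu>0$. In particular $f$ is locally Lipschitz in $\HH$.

\begin{lemma}\label{lem-GS}
Condition \eqref{over} implies {\rm(G)} and {\rm(S)}.
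\end{lemma}

\begin{proof}
Only (S) needs proof. Let $Y\in C_c^1(\HH;\R^N)$, and take $0\le\zeta\in C_c^1(\HH)$ equal to $1$ on the support of $Y$. Put $u_t=\min\{1,(|f|/t-1)_+\}$ and $U_t=\{t<|f|<2t\}$. Testing $\Delta f=1$ with $\zeta\operatorname{sgn}(f)u_t$ gives $t^{-1}\int_{U_t}\zeta|\n f|^2\le C$.

Since $\Delta f=1$, the tensor $S$ is divergence free in $\HH\setminus\S$. Hence multiplying $Y$ by a cut-off function equal to $1$ near $\S\cap\operatorname{supp}Y$ does not change $\int S:\n Y$. Given $\mu>0$, we may therefore assume that $\big||\n f|^2-c_0^2\big|\le\mu|\n f|$ in $\O\cap\operatorname{supp}Y$. Integrating by parts,
\[
\Big|\int u_t\,S:\n Y\Big|\le\frac1{2t}\int_{U_t}\big||\n f|^2-c_0^2-2f\big|\,|\n f|\,|Y|\le C\mu+C|U_t| .
\]
As $t\downarrow0$ we have $|U_t|\to0$ and $u_t\to1$ a.e.\ in $\O$. Since $C$ does not depend on $\mu$, (S) follows.
\end{proof}

To treat $f$ and $-f$ together, we write
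\[
g=\sigma f,\qquad\beta=-\sigma c,\qquad\sigma=\pm1 .
\]
Thus $\Delta g=\sigma$ in $\O$ and $g_N=\beta$ on $T$. We call $\phi$ a \emph{test function for $g$ at $x$} if $\phi$ is $C^2$ near $x$ and $g-\phi$ has a local maximum at $x$ relative to $\overline\HH$. Under (G), such a function satisfies
\begin{align}
x\in T\quad&\Longrightarrow\quad\phi_N(x)\ge\beta,\label{testT}\\
x\in\HH,\ |\n\phi(x)|>c_0\quad&\Longrightarrow\quad x\in\O\ \text{ and }\ \Delta\phi(x)\ge\sigma.\label{testH}
\end{align}
The second implication follows from the Lipschitz bound above.

The following known facts are used only in Section \ref{sec4}. Domains of diameter at most $d$ that satisfy Definition \ref{def-class}(1) are uniformly Lipschitz. In particular, $\mathcal H^n(\p\O\cap B_r(x))\le Cr^n$.

\begin{lemma}\label{lem-lip}
The following hold for such domains, with $C$ and $\alpha>0$ depending only on $n,d,\eta,a$.
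\begin{itemize}
\item[(i)] {\rm(\cite[Section 2.4]{HP})} Every sequence of them in a fixed ball has a subsequence converging to a Lipschitz domain. The characteristic functions converge in $L^1$, and the closures and boundaries converge in the Hausdorff distance.
\item[(ii)] {\rm(\cite{JK})} Let $v\in W^{1,2}(\O)$ be harmonic with weak Neumann datum $v_\nu\in L^2(\p\O)$. Then the nontangential maximal function of $\n v$ is in $L^2(\p\O)$, and $\n v$ has nontangential limits a.e., with normal component $v_\nu$.
\item[(iii)] {\rm(Neumann function and De Giorgi--Moser estimates; see \cite{CK,TKB})} For $v$ as in {\rm(ii)} there is a constant $m$ such that, in $\O$ and a.e.\ on $\p\O$,
\[
|v(x)-m|\le C\int_{\p\O}G(x-y)|v_\nu(y)|\rd A(y),\qquad
G(x)=\begin{cases}|x|^{1-n},&n\ge2,\\ \log(2d/|x|),&n=1.\end{cases}
\]
Moreover, $\|v-m\|_{C^\alpha(\overline\O)}+\|\n v\|_{L^2(\O)}\le C\|v_\nu\|_{L^\infty(\p\O)}$.
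\end{itemize}
\end{lemma}

\section{Integral Formulas and Rigidity for the Partially Overdetermined Problem}\label{sec3}

In this section $\O\subset\HH$ is a bounded domain with $\mathcal H^n(\Gamma)=0$, and $f$ is a solution of \eqref{mixed} that satisfies (G).

\subsection{The Neumann condition on the contact set}
We first extend \eqref{testT} to all of $\p\HH$, for test functions with large gradient. This takes the place of regularity at $\Gamma$.

\begin{lemma}\label{lem-contact}
Let $\phi$ be a test function for $g$ at $x_0\in\p\HH$, and let $\xi=\n\phi(x_0)$. Assume that $|\xi|>c_0$, and that $\xi'\ne0$ or $\xi_N<0$. Then $\xi_N\ge\beta$. If $\xi_N=\beta$, then $\Delta\phi(x_0)\ge\sigma$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} \emph{If $K>\max\{c_0,-\beta\}$, there is no point $p\in\p\HH$ with $g(p)=0$ and $g(x)\le-Kx_N+o(|x-p|)$.}

Suppose that $p$ is such a point. Fix $K'$ with $\max\{c_0,-\beta\}<K'<K$, and let $\mu=(K-K')/(N+1)$. For small $\rho$ and $y\in\p\HH\cap B_\rho(p)$, set
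\[
b(x)=-K'x_N+\frac\mu\rho\big(|x'-y'|^2-Nx_N^2\big)\qquad\text{on }\overline{B_\rho^+(y)} .
\]
Then $b_N\le-K'$ and $\Delta b=-2\mu/\rho<-1$. On the curved boundary, $b\ge-Kx_N+\mu\rho\ge g$. By \eqref{testH}, a positive maximum of $g-b$ would therefore lie on the flat boundary. At such a point $g>b\ge0$, so the point belongs to $T$, and this contradicts \eqref{testT}.

Hence $g\le b$, and in particular $g(y+tE)\le-K't<0$ for $0<t<\rho$. It follows that $B_\rho^+(p)\subset\O$. Thus $p\in T$ and $\beta=g_N(p)\le-K'$, a contradiction.

\smallskip
\noindent{\bf Step 2.} \emph{Proof that $\xi_N\ge\beta$.}

Suppose that $\xi_N<\beta$. Then $x_0\notin T$, so $g(x_0)=0$. We may assume that $x_0=0$ and $\phi(0)=0$. By Step 1, $\xi'\ne0$. Replace $\phi$ by $\phi+|x|^2+\mu x_N-Mx_N^2$, with $\mu$ small and $M$ large. This preserves $|\xi|>c_0$ and $\xi_N<\beta$. For all small $\rho$ it also gives $\Delta\phi<-1$ and $g<\phi$ on $\overline{B_\rho^+}\setminus\{0\}$.

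The open set $\mathcal A=\{p\in\R^2:|p|>c_0,\ p_2<\beta\}$ contains a smooth path $\gamma:[0,1]\to\mathcal A$ with
\[
\gamma(0)=(0,-K),\qquad\gamma(1)=(|\xi'|,\xi_N),\qquad\gamma_1>0\ \text{ on }(0,1],
\]
where $K>\max\{c_0,-\beta\}$. Indeed, one goes far to the right, then vertically, then to the left, and rounds the corners. Put $e=\xi'/|\xi'|$, $\psi(x')=\phi(x',0)/|\xi'|$, $Z=(\psi(x'),x_N)$ and $r=|Z|$. For small $\alpha>0$ define
\[
\phi_\alpha=\phi+\Theta(Z)-\sqrt\alpha\,(r-\psi),\qquad\Theta(Z)=\<\gamma(r^\alpha)-\gamma(1),Z\> .
\]
For $0<r\le1$ we have
\[
\n_Z\Theta=\gamma(r^\alpha)-\gamma(1)+O(\alpha),\qquad|\gamma(r^\alpha)-\gamma(1)|+|\n_Z^2\Theta|\le C\alpha/r .
\]
Hence $\phi_\alpha\to\phi$ uniformly as $\alpha\to0$, and $|\Delta(\Theta\circ Z)|\le C\alpha/r$. For small $\rho$ we also have, on $\overline{B_\rho^+}\cap\{r>0\}$,
\begin{gather*}
\Delta(r-\psi)=\frac{x_N^2|\n'\psi|^2+\psi^2}{r^3}+\Big(\frac\psi r-1\Big)\Delta'\psi\ge\frac1{2r},\\
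\n\phi_\alpha=\gamma_1(r^\alpha)e+\gamma_2(r^\alpha)E+O(\rho+\sqrt\alpha).
\end{gather*}
Choosing first $\rho$ and then $\alpha$ small, we obtain
\begin{equation}\label{strict}
\Delta\phi_\alpha<-1,\qquad|\n\phi_\alpha|>c_0,\qquad\p_N\phi_\alpha<\beta\qquad\text{on }\overline{B_\rho^+}\cap\{r>0\}.
\end{equation}
On $\p\HH$ we have $\phi_\alpha=\gamma_1(|\psi|^\alpha)\psi-\sqrt\alpha(|\psi|-\psi)$, which vanishes only where $r=0$.

Now consider $\phi_\alpha(\cdot+se)-g$ on $\overline{B^+_{\rho/2}}$, for $0\le s\le\rho/2$. Recall that $\p_e\phi>0$ and that $\phi_\alpha$ is uniformly close to $\phi$. So this function is positive on the curved boundary for all $s$, and positive everywhere for $s=\rho/2$. For $s=0$ it vanishes at the origin. Hence for some $s$ its minimum is zero, and is attained at a point $p$ with $|p|<\rho/2$.

By \eqref{testT}, \eqref{testH} and \eqref{strict}, either $r(p+se)=0$ or $p\in\p\HH\setminus T$. In the second case $\phi_\alpha(p+se)=g(p)=0$, so again $r(p+se)=0$. Thus $p\in\p\HH$ and $g(p)=0$. Near $y=p+se$ we have $\phi=|\xi'|\psi+\phi_N(y)x_N+o(|x-y|)$, and therefore
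\[
\phi_\alpha(x)\le\big(-K+\phi_N(y)-\xi_N\big)x_N+o(|x-y|).
\]
Since $\phi_N(y)-\xi_N=O(\rho)$, this contradicts Step 1 at $p$.

\smallskip
\noindent{\bf Step 3.} \emph{The case $\xi_N=\beta$.}

Suppose that $\Delta\phi(x_0)<\sigma$. Let $\tilde\phi=\phi+\mu|x-x_0|^2-\mu'x_N$ on a small closed half-ball centered at $x_0$. If $\mu>0$ and then $\mu'>0$ are small, the maximum of $g-\tilde\phi$ is not attained on the curved boundary. By \eqref{testH} it is attained on $\p\HH$, hence at $x_0$. Since $\tilde\phi_N(x_0)<\beta$, this contradicts Step 2.
\end{proof}

\subsection{Gradient estimate and the range of $c$}

\begin{proposition}\label{prop-lip}
If $\omega=E$, or $\omega$ is a horizontal unit vector, then $|\p_\omega f|\le\max\{|c|,c_0\}$. In particular, $f$ is Lipschitz on $\overline\HH$.
\end{proposition}

\begin{proof}
Let $M>\max\{|c|,c_0\}$. We show that $g(x)-g(x+s\omega)\le Ms$ for $x\in\overline\HH$, $s\ge0$ and both signs $\sigma$. Suppose not, and choose $D$ with $\overline\O\subset\{x_N<D\}$. For small $\mu>0$, the function
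\[
g(x)-g(x+s\omega)-Ms+k(x),\qquad k(x)=\mu\exp(x_N),
\]
attains its maximum over $\{0\le x_N\le D,\ s\ge0\}$ at a point where $g(x)>g(y)$, with $y=x+s\omega$. Hence $s>0$ and $x_N<D$, and one of $x,y$ lies in $\O\cup T$.

Suppose that $y\in\O\cup T$. Varying $s$ gives $\p_\omega g(y)=-M$. So $\phi=g(\cdot+s\omega)-k$ is a test function for $g$ at $x$, with $\p_\omega\phi(x)\le-M$ and $\Delta\phi<\sigma$. By \eqref{testH}, $x\in\p\HH$. If $\omega=E$, then $\phi_N(x)<-M<\min\{\beta,0\}$. If $\omega$ is horizontal, then $\n'\phi(x)\ne0$ and $\phi_N(x)=\beta-\mu$. Both cases contradict Lemma \ref{lem-contact}.

Suppose that $y\notin\O\cup T$, so that $x\in\O\cup T$. Moving $x$ towards $y$ gives $\p_\omega(g+k)(x)\le-M$. If $\omega=E$, this excludes $x\in T$. Thus $x$ and $y$ lie both in $\HH$ or both in $\p\HH$. It follows that $\phi=-(g+k)(\cdot-s\omega)$ is a test function for $-g$ at $y$, with $\p_\omega\phi(y)\ge M$. By \eqref{testH}, $y\in\p\HH$. Then $\omega$ is horizontal and $\phi_N(y)=-\beta-\mu$, which contradicts Lemma \ref{lem-contact} for $-g$.
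\end{proof}

\begin{proposition}\label{prop-young}
If $T\ne\emptyset$, then $|c|\le c_0$.
\end{proposition}

\begin{proof}
Suppose that $|c|>c_0$, and choose $\sigma$ so that $\beta=|c|$. Let $\varphi=g(\cdot,0)$. Proposition \ref{prop-lip} gives $g_N\le\beta$, and so $g\le\varphi+\beta x_N$.

We claim that $\Delta'\psi(p)\ge-1$ whenever $\psi\in C^2$ and $\varphi-\psi$ has a local maximum at $p\in\R^n$. If $\n'\psi(p)\ne0$, this is Lemma \ref{lem-contact} applied to $\psi+\beta x_N$. The other case is handled by a familiar translation argument (compare \cite{JLM}). If $\n'\psi(p)=0$ and $\Delta'\psi(p)<-1$, choose an invertible symmetric matrix $A>\n'^2\psi(p)$ with $\operatorname{tr}A<-1$. For $y$ near $p$, the function $x\mapsto\varphi(x)-\frac12\<A(x-y),x-y\>$ attains its maximum over a fixed small ball about $p$ at an interior point. By the first case, this point is $y$. Thus $\varphi(x)-\varphi(y)\le\frac12\<A(x-y),x-y\>$ for all $x,y$ near $p$. Exchanging $x$ and $y$ and adding gives $A\ge0$, which is absurd.

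By the claim, $\varphi+|x'|^2/(2n)$ is subharmonic, so $\Delta'\varphi+1$ is a nonnegative Radon measure on $\R^n$. On $T$ we have $\Delta'\varphi=\sigma-g_{NN}$, and therefore
\begin{equation}\label{finite}
\int_T(-g_{NN})\rd A<\infty .
\end{equation}

Fix $0<\kappa<\beta-c_0$. Let $v=\min\{\beta-g_N,\kappa\}$ in $\O$, and $v=\kappa$ in $\HH\setminus\O$. By (G), $v=\kappa$ near $\HH\setminus\O$, so $v$ is nonnegative and superharmonic in $\HH$. It equals $\kappa$ near $\p\HH\setminus\overline\O$, a set which differs from $\R^n\setminus T$ only by the null set $\Gamma$. Hence $v$ dominates the Poisson integral of $\kappa\chi_{\R^n\setminus T}$. Since $v=0$ on $T$, we get
\[
-g_{NN}(x)=v_N(x)\ge\frac\kappa{C(n)}\int_{\R^n\setminus T}\frac{\rd y}{|x-y|^{n+1}}\qquad(x\in T).
\]
Integrating over $T$ and using \eqref{finite}, we find $\int_{\R^n}m(w)|w|^{-n-1}\rd w<\infty$, where $m(w)=|T\triangle(T+w)|$. But $m$ is subadditive and equals $2|T|>0$ for large $|w|$. So $m(w)\ge|w|/C$ near $0$, and the integral diverges (compare \cite{Bre}).
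\end{proof}

\subsection{Two integral formulas}
Recall the function $F$ from \eqref{defF}.

\begin{proposition}[Heintze--Karcher-type inequality]\label{prop-HK}
If $|c|\le c_0$, then
\[
\int_\O f_-\rd x\le\frac N{N+1}\int_\O F\rd x .
\]
Equality implies $\n^2f=I/N$ in $\O$.
\end{proposition}

\begin{proof}
The left-hand side is the volume of $W=\{(y,t):y\in\O,\ f(y)<t<0\}$. Fix $(y,t)\in W$, and for $r>0$ set
\[
\phi_r(x)=t+\frac{|x-y-rcE|^2}{2r}-\frac{rc_0^2}2=t+\frac{|x-y|^2}{2r}-c(x_N-y_N)-\frac r2(c_0^2-c^2).
\]
For small $r$ we have $\phi_r>f$ on $\overline\HH$. At a fixed point $x\notin\O$ with $x_N=y_N$, we have $\phi_r(x)<0=f(x)$ for large $r$. Hence there is $r>0$ such that $\phi_r\ge f$ on $\overline\HH$, with equality at some point $x$.

We claim that $x\in\O$. Let $\xi=\n\phi_r(x)$. If $x\in\p\HH$, then $\xi_N=-c-y_N/r<-c$, so $x\notin T$ by \eqref{testT}. Thus if $x\notin\O$, then $\phi_r(x)=f(x)=0$, which means that
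\[
|\xi|^2=c_0^2-2t/r>c_0^2 .
\]
By \eqref{testH}, $x\in\p\HH$. If $\xi'=0$, then $\xi_N<-c\le c_0$ and $|\xi|>c_0$ force $\xi_N<0$. So Lemma \ref{lem-contact} applies and gives $\xi_N\ge-c$, a contradiction. The claim follows.

At $x$ we have $\n f=(x-y)/r-cE$ and $I-r\n^2f\ge0$. Taking the trace gives $r\le N$. Consequently $W\subset\Psi(U)$, where
\begin{gather*}
U=\{(x,r)\in\O\times(0,N]:I-r\n^2f(x)\ge0\},\\
\Psi(x,r)=\Big(x-r(\n f+cE),\ f+\frac r2(c_0^2-|\n f|^2)\Big).
\end{gather*}
With $B=I-r\n^2f$,
\[
\det D\Psi=\det\begin{pmatrix}B&-(\n f+cE)\\ (\n f)^{t}B&\frac12(c_0^2-|\n f|^2)\end{pmatrix}=F\det B .
\]
Here $F\ge0$, because $|c|\le c_0$. The area formula and the arithmetic--geometric mean inequality give
\[
|W|\le\int_UF\det B\rd r\rd x\le\int_\O F\int_0^N\Big(1-\frac rN\Big)^N\rd r\rd x=\frac N{N+1}\int_\O F\rd x .
\]
Since $\Delta f=1$, the set $\{\n f=-cE\}$ is null in $\O$, so $F>0$ a.e. Equality therefore forces the eigenvalues of $\n^2f$ to coincide a.e., and hence everywhere.
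\end{proof}

\begin{proposition}[Minkowski-type formula]\label{prop-Mink}
If {\rm(S)} holds, then
\[
N\int_\O F\rd x=(N+1)\int_\O(-f)\rd x .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop-lip}, $S$ is bounded, and it has bounded support. Test (S) with $\zeta(x_N/t)\,x$, where $\zeta$ is smooth, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. As $x_N\downarrow0$, the sum $\sum_jS_{Nj}x_j$ tends to $-c\<x',\n'f\>$ above $T$ and to $0$ above $\p\HH\setminus\overline\O$. Since $\Gamma$ is null, dominated convergence gives
\[
\int_\O\operatorname{tr}S\rd x=c\int_T\<x',\n'f\>\rd A=-nc\int_Tf\rd A .
\]
The last step uses that $f(\cdot,0)$ is Lipschitz and vanishes outside $T$. As $\int_Tf=-\int_\O f_N$, this identity and \eqref{energy} become
\[
\int_\O\Big[\Big(1-\frac N2\Big)|\n f|^2-Nf-\frac N2c_0^2-ncf_N\Big]=0,\qquad\int_\O\big[|\n f|^2+f+cf_N\big]=0 .
\]
Subtracting the first from the second proves the formula.
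\end{proof}

We can now prove rigidity, in the slightly more general form needed in Section \ref{sec4}.

\begin{theorem}\label{thm-weak}
Let $\O\subset\HH$ be a bounded domain with $\mathcal H^n(\Gamma)=0$. Suppose that a solution of \eqref{mixed} satisfies {\rm(G)} and {\rm(S)} for some $c_0\ge0$. Then \eqref{cap} holds for some $z$. If $T\ne\emptyset$, then $z_N=Nc$ and $|c|<c_0$.
\end{theorem}

\begin{proof}
If $T=\emptyset$, then $c$ plays no role and we take $c=0$. Otherwise Proposition \ref{prop-young} applies. In both cases $|c|\le c_0$. Propositions \ref{prop-HK} and \ref{prop-Mink} give $\int_\O f_-\le\int_\O(-f)$. Hence $f\le0$, and equality holds in Proposition \ref{prop-HK}.

Since $\O$ is connected, $f=(|x-z|^2-\rho^2)/(2N)$ for some $z$ and $\rho>0$. Now $\O$ is contained in the connected set $B_\rho(z)\cap\HH$ and has no boundary point in it, so the two sets coincide. Condition (S) gives $|\n f|=c_0$ on $\S$, that is, $\rho=Nc_0$. If $T\ne\emptyset$, then $|z_N|<\rho$, and the Neumann condition gives $z_N=Nc$.
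\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Combine Lemma \ref{lem-GS} and Theorem \ref{thm-weak}.
\end{proof}

\section{Quantitative Stability Results}\label{sec4}

\subsection{Strategy and compactness}
Fix $c$ and $\mathcal D$. Until the end of Subsection \ref{sub-proof}, constants $C$ depend only on these data. We translate each $\O\in\mathcal D$ horizontally so that $z=NcE$ in \eqref{data}, and we set
\[
c_0=\frac RN,\qquad X=\frac{x-z}N,\qquad h=f-\frac{|x-z|^2-R^2}{2N},\qquad\delta=\max_\S|h| .
\]
Then $h$ is harmonic, $h_N=0$ on $T$, and $h=\frac N2(c_0^2-|X|^2)$ on $\S$. We first show that $\delta\to0$ as $\ve\to0$. We then linearize to obtain $\|h\|_1+\|h_\nu\|_1\le C\ve$. Finally, the exterior balls turn this into a bound for $\delta$.

The even extension of $f+cx_N$ solves $\Delta w=1$ in the double of $\O$ across $T$, with boundary values $c|x_N|$. For $x\in\S$, the convex set $B_{r_e}(O_x)\cap\HH$ contains a ball of radius $r_e(1+\cos\theta)/2$. It therefore contains a cone of fixed size with vertex $x$. So the double satisfies a uniform exterior cone condition. By \cite[Section 8.10]{GT}, $f$ exists, is unique, and is bounded in a H\"older norm uniformly over $\mathcal D$.

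We may assume $\ve<\infty$. Since $\Gamma$ has zero capacity,
\begin{equation}\label{weak}
\int_\O(\<\n f,\n\zeta\>+\zeta)\rd x=\int_\S f_\nu\zeta\rd A+c\int_T\zeta\rd A\qquad\text{for all }\zeta\in W^{1,2}(\O).
\end{equation}
In particular $c_0$ is the mean of $f_\nu$ on $\S$. Hence
\begin{equation}\label{deficit}
\|f_\nu-c_0\|_2^2\le\ve,\qquad\text{and}\qquad\|f_\nu-c_0\|_1=2\|(f_\nu-c_0)_+\|_1\le\ve/c_0\quad\text{if }c_0>0 .
\end{equation}
Vertical projection gives $|T|\le|\S|$ and $|\O|\le d|\S|$, so $-|c|\le c_0\le d+|c|$.

\begin{proposition}\label{prop-compact}
Let $\O_k\in\mathcal D$ and $\ve_k\to0$. Along a subsequence, $R_k\to R_\infty>N|c|$, and $\O_k$ converges to $\O_\infty=B_{R_\infty}(z)\cap\HH$ as in Lemma \ref{lem-lip}{\rm(i)}. Moreover, $\S_k\to\S_\infty$ in the Hausdorff distance, and their area measures converge weakly.
\end{proposition}

\begin{proof}
Along a subsequence, $\O_k$ converges to a Lipschitz domain $\O_\infty$, $f_k\to f$ uniformly on $\overline\HH$, and $c_{0,k}\to c_*\ge-|c|$. A limit of points of $\S_k$ has an exterior ball as in Definition \ref{def-class}(2), so it cannot lie in $T_\infty$. Hence $\S_k\to\S_\infty$, the domain $\O_\infty$ satisfies (2), and $f$ solves \eqref{mixed} in $\O_\infty$. At almost every point of $\p\O_\infty\cap\p\HH$, the Lipschitz domain $\O_\infty$ has a tangent half-space, which must be $\HH$. By (2), such a point is not in $\Gamma_\infty$. Thus $\mathcal H^n(\Gamma_\infty)=0$.

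By \eqref{energy}, $\n f_k\to\n f$ strongly in $L^2(\HH)$. For $Y\in C_c^1(\HH;\R^N)$, the tensors $S^k$ of the functions $f_k$ satisfy
\[
\int_\HH S^k:\n Y\rd x=\frac12\int_{\S_k}\big((\p_\nu f_k)^2-c_{0,k}^2\big)\<Y,\nu\>\rd A\to0 .
\]
So $f$ satisfies (S) with the constant $|c_*|$.

To check (G), take $x_0\in\S_\infty\setminus\Gamma_\infty$ and $B=B_\rho(x_0)$ with $B_{4\rho}(x_0)\subset\HH$. The usual barriers on the exterior balls, together with interior estimates, give $|\n f_k|\le C_B$ in $\O_k\cap B$. Fix $x\in\O_\infty\cap B_{\rho/4}(x_0)$, and let $\omega_k$ be the harmonic measure of $\O_k\cap B$ with pole $x$. The same barriers give $\omega_k(\p B)\le C_B\operatorname{dist}(x,\S_k)$. Applied to the Green function, they bound the density of $\omega_k$ on $\S_k\cap B$ by a constant $C_x$, for all large $k$. Since $|\n f_k|$ is subharmonic,
\[
|\n f_k(x)|\le|c_{0,k}|+C_x\|\p_\nu f_k-c_{0,k}\|_1+C_B\operatorname{dist}(x,\S_k).
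\]
By the first inequality in \eqref{deficit}, the limit is $|\n f(x)|\le|c_*|+C_B|x-x_0|$. This proves (G).

By Theorem \ref{thm-weak}, $\O_\infty$ is the intersection of $\HH$ with a ball of radius $N|c_*|$. Its closure meets $\p\HH$, and the ball cannot be tangent to $\p\HH$, by (2) and $\theta<\pi$. So $T_\infty\ne\emptyset$, the center is $z$, and $|c_*|>|c|$. Since $c_*\ge-|c|$, we have $c_*>|c|$. Finally, $\chi_{T_k}\to\chi_{T_\infty}$ off $\Gamma_\infty$. Passing to the limit in \eqref{weak} and using \eqref{deficit} gives $\int_{\S_k}\zeta\to\int_{\S_\infty}\zeta$ for smooth $\zeta$.
\end{proof}

Consequently, if $\ve$ is small enough, then $\delta$ is as small as we wish, and
\begin{equation}\label{close}
c_0-|c|\ge\frac1C,\qquad\big||x-z|-R\big|\le C|h|\ \text{ on }\S,\qquad B_{R-C\delta}(z)\cap\HH\subset\O .
\end{equation}

\subsection{The linearized problem}
The next lemma rests on a weighted Reilly-type identity; compare \cite{XX}.

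\begin{lemma}\label{lem-kernel}
Let $\O=B_R(z)\cap\HH$ with $z'=0$ and $|z_N|<R$. If $v\in W^{1,2}(\O)$ is harmonic and satisfies weakly $v_N=0$ on $T$ and $v_\nu=v/R$ on $\S$, then $v=\<\lambda,x'\>$ for some $\lambda\in\R^n$.
\end{lemma}

\begin{proof}
Let $w\in C^\infty(\overline\O)$ be harmonic with $w_N=0$ on $T$, so that $\p_N|\n w|^2=0$ on $T$. Put $u=\frac12(R^2-|x-z|^2)$. Green's formula and then Rellich's identity give
\begin{align*}
\int_\O u|\n^2w|^2&=\frac12\int_{\p\O}|\n w|^2\<x-z,\nu\>-\frac N2\int_\O|\n w|^2\\
&=R\int_\S w_\nu^2-\int_\O|\n w|^2=\int_\S(Rw_\nu-w)w_\nu .
\end{align*}
Take $w(x)=v(tx)$ and let $t\uparrow1$. In the double of $\O$, which is Lipschitz, $tx$ approaches $x\in\S$ nontangentially, uniformly in $x$. By Lemma \ref{lem-lip}(ii) the right-hand side tends to $0$, and Fatou's lemma gives $\n^2v=0$. The boundary conditions exclude the $x_N$-term and the constant term.
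\end{proof}

\begin{proposition}\label{prop-L1}
If $\O\in\mathcal D$ and $\ve$ is small enough, then $\|h\|_1+\|h_\nu\|_1\le C\ve$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} \emph{We show that}
\begin{equation}\label{almostRobin}
\|h_\nu-h/R\|_1\le C\ve+C\delta(\|h\|_1+\|h_\nu\|_1).
\end{equation}
On $\S$ write $h_\nu=s+q$, where $s=f_\nu-|X|$ and $q=|X|-\<X,\nu\>\ge0$. By \eqref{weak} and Lemma \ref{lem-lip}(ii), Rellich's identity holds for $h$ and the vector field $x$. The part $T$ does not contribute, and $\n h=f_\nu\nu-X$ on $\S$. Therefore
\begin{align*}
(N-2)\int_\O|\n h|^2&=\int_\S\big(|\n h|^2\<x,\nu\>-2h_\nu\<x,\n h\>\big)\\
&=\int_\S\Big(2q\<x,X\>+2s\big\<x,X-|X|\nu\big\>-s^2\<x,\nu\>\Big).
\end{align*}
Here $\<x,X\>\ge N|X|(|X|-|c|)\ge1/C$ and $\big|X-|X|\nu\big|^2=2|X|q$. Young's inequality gives
\[
\|q\|_1\le C\|s\|_2^2+C\int_\O|\n h|^2\le C\|s\|_2^2+C\delta\|h_\nu\|_1 .
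\]
Moreover,
\[
s=f_\nu-c_0+\frac{2h}{N(c_0+|X|)}=f_\nu-c_0+\frac hR+O(\delta|h|).
\]
By \eqref{deficit} we get $\|s\|_2^2\le2\ve+C\delta\|h\|_1$ and $\|s-h/R\|_1\le C\ve+C\delta\|h\|_1$. This proves \eqref{almostRobin}.

\smallskip
\noindent{\bf Step 2.} \emph{For every $b\in L^\infty(\S)$ there are $\lambda\in\R^n$ and a harmonic $v\in W^{1,2}(\O)$ with}
\begin{equation}\label{dual}
v_N=0\ \text{ on }T,\qquad v_\nu-\frac vR=b+\<\lambda,x'\>\ \text{ on }\S,\qquad\int_\S x'v\rd A=0,
\end{equation}
\emph{and $\|v\|_\infty+|\lambda|\le C\|b\|_\infty$.}

This is a variational problem on the subspace $\{\int_\S x'v=0\}$ of $W^{1,2}(\O)$, with Lagrange multiplier $\lambda$. It is Fredholm of index zero, since the trace operator is compact. So it suffices to prove the estimate. Solutions are bounded, by iteration of Lemma \ref{lem-lip}(iii).

If the estimate fails, there are $\O_k\in\mathcal D$ with $\ve_k\to0$, and solutions with $\|v_k\|_\infty+|\lambda_k|=1$ and $\|b_k\|_\infty\to0$. By Lemma \ref{lem-lip}(iii), the $v_k$ are bounded in $C^\alpha\cap W^{1,2}$. Proposition \ref{prop-compact} allows us to pass to the limit in the weak formulation. We obtain a solution of \eqref{dual} on a cap, with $b=0$ and $\|v\|_\infty+|\lambda|=1$. On this cap $\ell=\<\lambda,x'\>$ satisfies $\ell_\nu=\ell/R$. Green's formula gives $\int_\S\ell^2=0$, so $\lambda=0$. Lemma \ref{lem-kernel} and the constraint then give $v=0$, a contradiction.

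\smallskip
\noindent{\bf Step 3.} By the choice of $z$, we have $\int_\S x'h_\nu=\int_\O\n'h=0$. Take $b=\operatorname{sgn}h$ in Step 2. Since $\int_\S hv_\nu=\int_\S vh_\nu$,
\[
\|h\|_1=\int_\S\big(v+R\<\lambda,x'\>\big)\Big(h_\nu-\frac hR\Big)\rd A\le C\|h_\nu-h/R\|_1 .
\]
The same bound follows for $\|h_\nu\|_1$. For small $\delta$ the last term of \eqref{almostRobin} can now be absorbed.
\end{proof}

\subsection{Proof of the stability estimate}\label{sub-proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
Both left-hand sides are bounded on $\mathcal D$, so we may assume that $\ve$ is small. The integral estimate then follows from \eqref{close} and Proposition \ref{prop-L1}. It remains to prove $\delta\le C\Phi(\ve)$, and we may assume $\delta>0$.

\smallskip
\noindent{\bf Step 1.} \emph{The normal of $\S$.}

Let $x\in\S\setminus\Gamma$. The exterior ball gives $\<y-x,\nu\>\le|y-x|^2/(2r_e)$ for all $y\in\overline\O$. Let $\tau\perp X$ be a unit vector with $x_N+\sqrt\delta\,\tau_N\ge0$. By \eqref{close}, $R-|z|\ge1/C$, and so $\overline\O$ contains the points $(1-\sqrt\delta)x$ and $(1-C'\delta)(x+\sqrt\delta\,\tau)$, for a large constant $C'$. Therefore
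\begin{equation}\label{normal}
\<x,\nu\>\ge-C\sqrt\delta,\qquad\<\tau,\nu\>\le C\sqrt\delta .
\end{equation}
Since $\<x,X\>\ge1/C$ and $z$ is vertical, we deduce:
\begin{itemize}
\item[(a)] if $x_N\ge\sqrt\delta$, then $\nu=X/|X|+O(\sqrt\delta)$;
\item[(b)] $|\<\tau,\nu\>|\le C\sqrt\delta$ for every horizontal unit vector $\tau\perp x$.
\end{itemize}

We claim that $\<x,\nu\>\ge1/C$. For $x_N\ge\sqrt\delta$ this follows from (a). If $x_N<\sqrt\delta$, then $|x'|\ge1/C$. By \eqref{normal} and (b), the claim could fail only if $\nu$ were close to $E$ or to $-E$. The second case is excluded by Definition \ref{def-class}(2), which gives $\nu_N\ge\cos\theta-x_N/r_e$. The first is excluded by \eqref{normal}, applied to the upward meridian direction $\tau\perp X$, for which $\tau_N=|x'|/|x-z|\ge1/C$.

\smallskip
\noindent{\bf Step 2.} \emph{A set on which $|h|\ge\delta/2$.}

By the claim, $\S\setminus\Gamma$ is a radial graph $\{\varrho(\omega)\omega\}$ over the open upper unit hemisphere, with $1/C\le\varrho\le C$ and $|\n\varrho|\le C$. Let $H(\omega)=h(\varrho(\omega)\omega)$. For a unit vector $\tau\perp\omega$,
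\[
\p_\tau H=-\<X,V\>,\qquad V=\varrho\Big(\tau-\frac{\<\tau,\nu\>}{\<\omega,\nu\>}\,\omega\Big)\perp\nu .
\]
Thus $|\n H|\le C$ everywhere. By (a), $|\n H|\le C\sqrt\delta$ where $\omega_N\ge1/4$. By (b), the derivatives of $H$ along the parallels are at most $C\sqrt\delta$ everywhere.

Start from a point where $|H|\ge3\delta/4$. These bounds give a set $Q\subset\S$ on which $|h|\ge\delta/2$, and which is uniformly bi-Lipschitz to the box $[0,\delta]\times[0,\sqrt\delta]^{n-1}$. Near the equator, the short side of $Q$ is taken along a meridian.

\smallskip
\noindent{\bf Step 3.} \emph{Conclusion.}

For $n\ge2$, the integral of $(t^2+|u|^2)^{(1-n)/2}$ over $u\in[-\sqrt\delta,\sqrt\delta]^{n-1}$ is at most $C\log(2+\sqrt\delta/|t|)$. Averaging over $|t|\le\delta$ gives
\[
\sup_{y\in\S}\frac1{|Q|}\int_QG(x-y)\rd A(x)\le C\delta^{-\frac{n-1}2}\log\frac1\delta .
\]
For $n=1$ this bound is immediate. Now apply Lemma \ref{lem-lip}(iii) to $h$. Integration over $\S$ and Proposition \ref{prop-L1} give $|m|\le C\ve$. Averaging over $Q$ then gives
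\[
\delta^{\frac{n+1}2}\le C\ve\log\frac1\delta .
\]
If $\delta\ge\ve$, then $\log(1/\delta)\le\log(1/\ve)$, so $\delta\le C\Phi(\ve)$. If $\delta<\ve$, then $\delta\le\Phi(\ve)$ directly.
\end{proof}

\subsection{Optimality of the rate}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
In this proof $c_0$, $R$ and $z$ refer to a fixed cap, $X=(x-z)/N$, and $\delta>0$ is a small parameter. Write $x=(x_1,x'',x_N)$ with $x''\in\R^{n-1}$, and set
\[
\theta_0=\min\{\theta/2,1/10\},\quad c_0=-c/\cos\theta_0,\quad R=Nc_0,\quad z=(R\sin\theta_0,0,Nc).
\]
The cap $\p B_R(z)\cap\overline\HH$ is the graph of a function $\psi_0$ over a closed disc $D$ with $0\in\p D$. On $D$ we have $0\le\psi_0\le x_1\tan\theta_0$ and $|x''|^2\le2Rx_1$.

\smallskip
\noindent{\bf Step 1.} \emph{Construction.}

Use polar coordinates $(x_1+\delta,x_N)=(r\cos\vartheta,r\sin\vartheta)$. Let $\tau=\kappa\delta/\log(1/\delta)$, where $\kappa\in(0,1)$ is fixed below. Take $\zeta\in C_c^\infty(\R^{n-1})$ supported in the unit ball, with $\zeta(0)=1$. Define
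\[
h=\tau\int_{\R^{n-1}}\frac{\zeta(y''/\sqrt\delta)^2}{(r^2+|x''-y''|^2)^{\frac{n-1}2}}\rd y''\quad(n\ge2),\qquad h=\tau\log\frac{4R}r\quad(n=1).
\]
This function is even in $x_N$ and harmonic for $r>0$. It is the potential of a measure of mass $M\le C\tau\delta^{(n-1)/2}$ carried by $\{r=0,\ |x''|\le\sqrt\delta\}$.

Put $A=-h_r/r>0$. On $D\times[-R,R]$ we have $r\ge\delta$. Moving the $x''$-derivatives onto $\zeta^2$, we find there
\begin{equation}\label{hbounds}
0<h\le C\kappa\delta,\quad|\n''h|\le C\sqrt\delta,\quad|\n''^2h|\le C,\quad A\le\frac{C\tau}{r^2},\quad|\n''h_r|\le C\sqrt A .
\end{equation}
The last bound follows from the Cauchy--Schwarz inequality, which gives $|\n''A|^2\le CA\tau/(\delta r^2)$. In particular, $|\n h|\le C/\log(1/\delta)$.

Let $f=(|x-z|^2-R^2)/(2N)+h$. Near the cap, the zero set of $f$ over $D$ is the graph of a smooth function $\psi$. It satisfies $\psi_0-C\kappa\delta\le\psi<\psi_0$, and $\psi\to\psi_0$ in $C^1(D)$ as $\delta\to0$. Fix $\kappa$ so small that $|\vartheta|\le\theta_0$ on this graph. Then $f$ solves \eqref{mixed} in
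\[
\O_\delta=\{x:x'\in D,\ 0<x_N<\psi(x')\},
\]
and it is smooth on the closure. By the $C^1$ convergence, these domains satisfy a uniform interior cone condition.

\smallskip
\noindent{\bf Step 2.} \emph{Exterior balls.}

Let $e_r,e_\vartheta$ be the polar frame. On the graph of $\psi$, the angle between $\n f$ and $e_\vartheta$ is at most $2\theta_0+o(1)$. Hence $|\<\n f,e_r\>|\le\frac13\<\n f,e_\vartheta\>$. Also $|\n''f|\le C\sqrt r$. So every unit tangent vector $V$ of the graph satisfies $V_\vartheta^2\le\frac29V_r^2+Cr$. Since $h_{rr}=A-\Delta''h$ and $Ar\le C$, \eqref{hbounds} gives
\[
\n^2h(V,V)\ge A(V_r^2-V_\vartheta^2)-C\sqrt A\,|V_r|-C\ge-C .
\]
It follows that $\n'^2\psi\le CI$ on the convex set $D$, which yields exterior balls of a fixed radius. Since $\nu_N\ge\cos2\theta_0\ge\cos\theta$, Definition \ref{def-class}(2) holds.

\smallskip
\noindent{\bf Step 3.} \emph{The deficit.}

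On $\S_\delta$ we have
\[
f_\nu^2-c_0^2=2\<X,\n h\>+|\n h|^2-2h/N .
\]
If $x\in\S_\delta$ and $y$ is in the support of the measure, then $|x-y|\ge\delta$ and
\[
2\<x-z,x-y\>=|x-z|^2-|y-z|^2+|x-y|^2=O(\delta)+|x-y|^2 .
\]
Therefore
\[
\|\<X,\n h\>\|_1\le CM\sup_y\int_{\S_\delta}\frac{\delta+|x-y|^2}{|x-y|^{n+1}}\rd A(x)\le CM .
\]
Similarly $\|h\|_1\le CM$ and $\|\n h\|_1\le CM\log(1/\delta)$, and the latter gives $\|\n h\|_2^2\le CM$. Hence $\|f_\nu^2-c_0^2\|_1\le CM$. Since $f_\nu>0$, the mean of $f_\nu$ differs from $c_0$ by at most $CM$. Thus
\[
\ve\le C\delta^{\frac{n+1}2}/\log(1/\delta),\qquad\text{and so}\qquad\Phi(\ve)\le C\delta .
\]

\smallskip
\noindent{\bf Step 4.} \emph{The distance from spheres.}

The surface $\S_\delta$ contains a point with $x''=0$ and $r\le C\delta$. At this point $h\ge\tau\log(1/\delta)/C\ge\delta/C$. On the part $\S'_\delta=\S_\delta\cap\{x_1\ge R\sin\theta_0\}$ we have $h\le C\tau=o(\delta)$.

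Suppose that $\rho_e-\rho_i=o(\delta)$ along a sequence $\delta\to0$, for some centers $O$. The affine function
\[
\ell(x)=(|x-O|^2-\rho_i^2)-(|x-z|^2-R^2)
\]
equals $2Nh+o(\delta)(1+|O|)$ on $\S_\delta$. The sets $\S'_\delta$ converge to a piece of sphere, which lies in no hyperplane. So all coefficients of $\ell$ are $o(\delta)(1+|O|)$. As $\n\ell=2(z-O)$, the centers are bounded. Hence $h=o(\delta)$ on all of $\S_\delta$, a contradiction.

We conclude that $\rho_e-\rho_i\ge\delta/C\ge\Phi(\ve)/C$ for small $\delta$ and every center. Finally, $\ve>0$ by Theorem \ref{thm-rigid}.
\end{proof}

\end{document}
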